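# A one-limit proof of global existence for compressible nematic liquid crystal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang and Yu on global finite energy weak solutions of the three-dimensional compressible liquid crystal system, for every $\gamma>3/2$. We use a Galerkin scheme whose basis depends on the density and contains the test functions needed for compactness. The continuity equation and the pressure law are never modified, and one passage to the limit replaces the usual three. No existence or compactness theorem for compressible flow is quoted.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be bounded and open, let $Q=(0,T)\times\Omega$, and let $a,\mu,\lambda,\theta>0$. We study

$$\rho_t+\operatorname{div}(\rho u)=0,\tag{1}$$

$$(\rho u)_t+\operatorname{div}(\rho u\otimes u)+a\nabla\rho^\gamma=\mu\Delta u-\lambda\operatorname{div}\Big(\nabla d\odot\nabla d-\big(\tfrac12|\nabla d|^2+F(d)\big)I\Big),\tag{2}$$

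$$d_t+u\cdot\nabla d=\theta(\Delta d-f(d)),\tag{3}$$

with $u=0$ and $d=d_0$ on $\partial\Omega$. Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, $F\in C^2(\mathbb R^3)$ and $f=\nabla F$. The data satisfy

$$0\le\rho_0\in L^\gamma,\qquad m_0=0\text{ on }\{\rho_0=0\},\qquad |m_0|^2/\rho_0\in L^1,\qquad d_0\in H^1\cap L^\infty.$$

The energy is

$$E=\int_\Omega\Big(\frac12\rho|u|^2+\frac{a\rho^\gamma}{\gamma-1}+\frac\lambda2|\nabla d|^2+\lambda F(d)\Big),$$

and $E_0$ denotes its value on the data. We write $L^pX=L^p(0,T;X)$, and $C_wX$ for the weakly continuous maps $[0,T]\to X$. Put $r=2\gamma/(\gamma+1)$.

**Theorem.** *Let $\gamma>3/2$, and suppose that $d\cdot f(d)\ge0$ for $|d|\ge C_0$, with some $C_0>0$. For every $T>0$ there is a triple $(\rho,u,d)$ with the following properties.*

*(i) We have $0\le\rho\in C_wL^\gamma$, $u\in L^2H^1_0$, $\rho u\in C_wL^r$, $d\in L^\infty(Q)\cap C([0,T];L^2)$, $d-d_0\in L^\infty H^1_0$ and $\Delta d\in L^2(Q)$. Moreover $(\rho,\rho u,d)(0)=(\rho_0,m_0,d_0)$.*

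*(ii) Equations (1)–(3) hold in $\mathcal D'(Q)$.*

*(iii) With $\rho,u$ extended by zero, (1) and*

$$b(\rho)_t+\operatorname{div}(b(\rho)u)+(\rho b'(\rho)-b(\rho))\operatorname{div}u=0$$

*hold in $\mathcal D'((0,T)\times\mathbb R^3)$, for every $b\in C^1[0,\infty)$ that is constant near infinity.*

*(iv) For almost every $t$,*

$$E(t)+\int_0^t\!\!\int_\Omega\big(\mu|\nabla u|^2+\lambda\theta|\Delta d-f(d)|^2\big)\le E_0.$$

*(v) If $\Omega$ is of class $C^2$ and $d_0$ has the trace of an $H^2(\Omega)$ function, then $d\in L^2H^2$.*

This contains the main theorem of Wang and Yu [14, Theorem 2.1], where $\Omega$ is of class $C^{2+\nu}$. They include $d\in L^2H^2$ in the definition of a solution and leave the trace condition in (v) implicit. That condition is necessary, since $d(t)$ has the trace of $d_0$. Their separate theorem on large-time behaviour is not treated here.

### Previous proofs

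For the Navier–Stokes system alone, existence is due to Lions [10] for $\gamma\ge9/5$, and to Feireisl [6] and Feireisl, Novotný and Petzeltová [7] for $\gamma>3/2$. Wang and Yu follow [7]. They remove in turn a Galerkin truncation, an artificial viscosity $\varepsilon\Delta\rho$ and an artificial pressure $\delta\rho^\beta$. They prove compactness of the density twice by the effective viscous flux, and refer to [7] for many steps. Liu and Qing [11] obtained a similar result independently.

Other constructions are known for the fluid equations. Karper's finite element scheme [9] converges for $\gamma>3$. Chaudhuri, Mucha and Zatorska [4] avoid artificial viscosity on the torus for $\gamma\ge9/5$, using five parameters; see [3] for a simplified model. Recent preprints report existence for the Navier–Stokes system with $\gamma>4/3$ on the torus [8] and with $\gamma>9/8$ on $\mathbb R^3$ [12]. They rely on additional estimates that are not needed in our range.

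### What is new

1. **The scheme.** Compactness of the density comes from testing (2) with cut-off versions of $\nabla\Delta^{-1}b(\rho)$. A fixed Galerkin space does not contain these fields, which is why further approximation levels are normally used. We put these fields into the basis, so that the basis moves with the density. The energy identity survives, and (1) and (3) are solved exactly. To my knowledge this scheme is new.

2. **The compactness argument is shortened.** One identity, applied to one family of bounded functions, gives both uniform integrability of the pressure and Lions' effective viscous flux relation. Strong convergence then follows from the equation for the weak limit of $\sqrt{\rho_n}$.

The last step combines Lions' use of weak limits of fractional powers [10] with Feireisl's observation that density oscillations are more integrable than the density itself [6]. A Young measure form of that observation also appears in [12].

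Besides two of the three limits, the proof dispenses with maximal $L^p$ regularity, the Bogovskii operator, the div–curl lemma and the $L^4$ estimate for $\nabla d$. It also does not need to show that the limit density is renormalized before proving strong convergence. The one added ingredient is the elementary estimate (4), of the kind used for the Euler equations in [2].

## 2. Tools

Densities and velocities are extended by zero outside $\Omega$. Fix a ball $B\supset\overline\Omega$. We use Schauder's fixed point theorem, the Sobolev and Rellich theorems, the $L^2$ theory of the heat and Laplace equations, and four standard facts.

**(A) Calderón–Zygmund theory** [13]. For $g$ vanishing outside $\Omega$, let $Ag=\nabla\Delta^{-1}g=K*g$, where $K(x)=x/(4\pi|x|^3)$. Then $\operatorname{div}Ag=g$ and $\operatorname{curl}Ag=0$. The operators

$$\partial_iA_jg=\tfrac13\delta_{ij}g+\mathrm{p.v.}\,(\partial_iK_j)*g$$

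are bounded on $L^s(\mathbb R^3)$ for $1<s<\infty$. In particular $A:L^s(\Omega)\to W^{1,s}(B)$ is bounded.

**(B) Friedrichs' lemma** [5, Lemma II.1]. Let a superscript $\delta$ denote mollification in $x$. If $z\in L^2L^2(\mathbb R^3)$ and $u\in L^2H^1(\mathbb R^3)$ have bounded support, then $\operatorname{div}(z^\delta u)-(\operatorname{div}(zu))^\delta\to0$ in $L^1((0,T)\times\mathbb R^3)$.

**(C) Young measures** [1]. Let $z_n\ge0$ be bounded in $L^1(Q)$. Along a subsequence, there are probability measures $\nu_{t,x}$ on $[0,\infty)$ with the following property. If $\beta$ is continuous and $\beta(z_n)$ is uniformly integrable on a measurable set $Q'\subset Q$, then $\beta(z_n)\rightharpoonup\langle\beta\rangle:=\int\beta(\xi)\,d\nu_{t,x}(\xi)$ in $L^1(Q')$.

**(D) Arzelà–Ascoli.** Let $1<s<\infty$ and $\sup_{n,t}\|g_n(t)\|_s<\infty$. If the functions $t\mapsto\int g_n(t)v$ are equicontinuous for each $v$ in a dense subset of $L^{s'}$, then a subsequence converges in $C_wL^s$, that is, weakly and uniformly in $t$.

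If $g$ is Lipschitz on $\mathbb R^3$ and vanishes outside $\Omega$, then $Ag\in C^1$ and

$$\|Ag\|_{C^1(\overline B)}\le C\big(\|g\|_\infty\log(e/\ell)+\ell\operatorname{Lip}g\big),\qquad0<\ell\le1.\tag{4}$$

Indeed, split the principal value in (A) at $|y|=\ell$. The kernel is $O(|y|^{-3})$ and has mean zero on spheres, so in the inner part we may replace $g(x-y)$ by $g(x-y)-g(x)$.

**Lemma 1.** *Let $6/5<s<\infty$, $\sup_{n,t}\|g_n(t)\|_s<\infty$, and $g_n(t)\rightharpoonup g(t)$ in $L^s(\Omega)$ for every $t$. If $v_n\rightharpoonup v$ in $L^2H^1_0$, then $g_nv_n\rightharpoonup gv$ in $L^1(Q)$.*

*Proof.* Let $\chi\in L^\infty(Q)$. The embedding $L^s\subset H^{-1}$ is compact, so $\chi g_n\to\chi g$ in $H^{-1}$ for almost every $t$. By dominated convergence this holds in $L^2H^{-1}$. Now pair with $v_n$. ∎

## 3. The director equation

Let $M=\max(C_0,\|d_0\|_\infty)$. Adding a constant to $F$, we may assume that $F\ge0$ on $\{|d|\le M\}$. For bounded $d\in H^2_{\rm loc}$, the product rule shows that the last term of (2), including its sign, is the force

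$$\Phi(d)=-\lambda\big(\partial_id\cdot(\Delta d-f(d))\big)_{i=1,2,3}.$$

We always use this form.

**Lemma 2.** *For $u\in L^\infty(Q)$, equation (3) has a unique solution $d=d[u]$ with*

$$d(0)=d_0,\quad |d|\le M,\quad d-d_0\in C([0,T];H^1_0),\quad d_t,\Delta d\in L^2(Q).$$

*The map $u\mapsto\Phi(d[u])$ from $L^\infty(Q)$ to $L^2L^1$ is continuous and bounded on bounded sets. Moreover,*

$$\lambda\frac d{dt}\int\big(\tfrac12|\nabla d|^2+F(d)\big)+\lambda\theta\int|\Delta d-f(d)|^2=-\int\Phi(d)\cdot u.\tag{5}$$

*Proof.* Multiply $f$ by a nonnegative compactly supported cutoff equal to $1$ on $\{|d|\le M\}$. The result $\tilde f$ is bounded and Lipschitz, and it keeps the sign condition. Let $d_*$ be harmonic with $d_*-d_0\in H^1_0$. For $y=d-d_*$, the equation with $\tilde f$ reads

$$y_t-\theta\Delta y=g(y):=-u\cdot\nabla(y+d_*)-\tilde f(y+d_*).$$

The map $g:H^1_0\to L^2$ is Lipschitz, uniformly in $t$. Solutions of the linear Dirichlet problem $y_t-\theta\Delta y=g\in L^2(Q)$ with $y(0)\in H^1_0$ satisfy

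$$\theta\frac d{dt}\|\nabla y\|_2^2+\|y_t\|_2^2+\theta^2\|\Delta y\|_2^2=\|g\|_2^2.$$

Picard iteration therefore gives a unique solution. Apply the same identity and Gronwall's lemma to solutions and to their differences. This shows that $u\mapsto(\nabla d,\Delta d)\in L^\infty L^2\times L^2(Q)$ is bounded and Lipschitz on bounded sets.

Put $\zeta=(|d|-M)_+$ and test the equation with $\zeta d/|d|\in H^1_0$. The sign condition gives

$$\tfrac12\tfrac d{dt}\|\zeta\|_2^2+\theta\|\nabla\zeta\|_2^2\le\|u\|_\infty\|\zeta\|_2\|\nabla\zeta\|_2.$$

Since $\zeta(0)=0$, we get $\zeta=0$, so $\tilde f(d)=f(d)$. The claims about $\Phi$ follow. Multiplying (3) by $-\lambda(\Delta d-f(d))$ gives (5). ∎

## 4. A Galerkin scheme with a moving basis

We work with $z=\sqrt\rho$, and write (1) as

$$z_t+u\cdot\nabla z+\tfrac12z\operatorname{div}u=0.\tag{6}$$

For Lipschitz solutions and $\beta\in C^1[0,\infty)$, the chain rule gives

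$$\beta(z)_t+\operatorname{div}(\beta(z)u)=\beta^\sharp(z)\operatorname{div}u,\qquad\beta^\sharp(\xi):=\beta(\xi)-\tfrac12\xi\beta'(\xi).\tag{7}$$

The choice $\beta=\xi^2$ is (1). Set

$$p(\xi)=a\xi^{2\gamma},\qquad b_k(\xi)=\frac{\xi}{k+\xi}\quad(k=1,2,\dots).$$

For $\xi\ge0$ we have $0\le b_k'\le1$ and

$$0\le b_k^\sharp\le b_k\le\min(1,\xi/k),\qquad kb_k\uparrow\xi,\qquad\xi-kb_k\le k^{-1/2}\xi^{3/2}.\tag{8}$$

**The basis.** Let $\mathcal V$ be a countable subset of $C_c^\infty(\Omega;\mathbb R^3)$ that is dense in it for the $C^1$ norm. Let $\mathcal H$ be the set of standard nonnegative bump functions with rational centre, rational radius and support in $\Omega$. Enumerate as $w_1[z],w_2[z],\dots$ the fields

$$v\quad(v\in\mathcal V)\qquad\text{and}\qquad\eta\,Ab_k(z)\quad(\eta\in\mathcal H,\ k\ge1).$$

Put $\dot w_i=0$ for fields of the first kind. For fields of the second kind put

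$$\dot w_i=\eta\,A\big(b_k^\sharp(z)\operatorname{div}u-\operatorname{div}(b_k(z)u)\big).$$

By (7), $\dot w_i=\partial_tw_i[z]$ whenever $z$ solves (6).

**The scheme.** Fix $N\in\mathbb N$ and $\varepsilon>0$. The unknowns are $z$ and $c:[0,T]\to\mathbb R^N$. They determine

$$u=\sum_{i\le N}c_iw_i[z],\quad\rho=z^2,\quad m=\rho u,\quad d=d[u],\quad S=m\otimes u+p(z)I-\mu\nabla u.$$

We require (6) and, for $i\le N$,

$$\frac d{dt}\Big(\varepsilon c_i+\int m\cdot w_i\Big)=H_i:=\int\big(m\cdot\dot w_i+S:\nabla w_i+\Phi(d)\cdot w_i\big).\tag{9}$$

The bracket on the left is $(G[z]c)_i$, where

$$G[z]=\varepsilon I+\Big(\int z^2\,w_i[z]\cdot w_j[z]\Big)_{ij}\ge\varepsilon I.$$

Thus neither vacuum nor linear dependence among the $w_i$ causes any difficulty.

**Proposition 3.** *Let $0\le z^0\in C_c^\infty(\Omega)$ and $c^0\in\mathbb R^N$. Then (6), (9) have a solution on $[0,T]$ with these initial values. The function $z\ge0$ is Lipschitz on $[0,T]\times\mathbb R^3$ and vanishes outside $\Omega$, $c\in H^1(0,T)$, and $u\in C([0,T];C^1)$. For all $t$,*

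$$\frac\varepsilon2|c(t)|^2+E(t)+\int_0^t\!\!\int\big(\mu|\nabla u|^2+\lambda\theta|\Delta d-f(d)|^2\big)=\frac\varepsilon2|c^0|^2+E(0).\tag{10}$$

*Proof.* **Step 1: energy.** Consider a solution with the stated regularity on some interval starting at $0$. Since $A:L^\infty(\Omega)\to L^\infty$ is bounded, the $w_i$ are Lipschitz in $(t,x)$. So (9) can be written

$$\varepsilon c_i'+\int m_t\cdot w_i=\int(S:\nabla w_i+\Phi(d)\cdot w_i).$$

Multiply by $c_i$ and sum. By (7) with $\beta=\xi^2$ and $\beta=p$,

$$\int(m_t\cdot u-m\otimes u:\nabla u)=\frac d{dt}\int\frac{\rho|u|^2}2,\qquad\int p(z)\operatorname{div}u=-\frac d{dt}\int\frac{p(z)}{\gamma-1}.$$

Adding (5) gives (10). As $E\ge0$, it follows that $|c|\le R-1$, where $R$ is determined by $\varepsilon$ and the initial values.

**Step 2: an invariant set.** Let $L(t)\ge e$ be an increasing continuous function, chosen below. Let $\mathcal C$ be the set of continuous pairs $(z,c)$ with

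$$z\ge0,\qquad z=0\text{ outside }\Omega,\qquad\operatorname{Lip}z(t)\le L(t),\qquad|c|\le R.$$

It is closed, convex and bounded in the uniform norm. Apply (4) to differences $b_k(z)-b_k(z')$, with $\ell$ small. This shows that $u\in C([0,T];C^1)$, and that $u$ depends continuously in this norm on $(z,c)\in\mathcal C$.

Next use (4) with $\ell=1/L(t)$, the bound $0\le b_k\le1$, and the formula $\operatorname{div}(\eta Ab)=\eta b+\nabla\eta\cdot Ab$. We obtain

$$\|u(t)\|_{C^1}\le\Lambda\log L(t),\qquad\|\operatorname{div}u\|_\infty\le\Lambda,\qquad\operatorname{Lip}\operatorname{div}u(t)\le\Lambda L(t),$$

with $\Lambda$ *independent of $L$*. Let $X(s;t,x)$ be the trajectory of $u$ that passes through $x$ at time $t$. Define

$$\tilde z(t,x)=z^0(X(0;t,x))\exp\Big(-\frac12\int_0^t(\operatorname{div}u)(s,X(s;t,x))\,ds\Big).$$

Then $\tilde z\ge0$, and $\tilde z=0$ outside $\Omega$. For $s\le t$ we have

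$$\operatorname{Lip}X(s;t,\cdot)\le J(s,t):=\exp\Big(\Lambda\int_s^t\log L\Big).$$

With $C_1=e+e^{\Lambda T}(\operatorname{Lip}z^0+\Lambda\|z^0\|_\infty)$, it follows that

$$\operatorname{Lip}\tilde z(t)\le C_1J(0,t)+C_1\int_0^tJ(s,t)L(s)\,ds.\tag{11}$$

Now define $L$ by

$$L'=\Lambda L\log L+C_1L,\qquad L(0)=C_1.$$

This is a linear equation for $\log L$, so $L$ is finite on $[0,T]$. By Duhamel's formula, the right side of (11) equals $L(t)$.

The function $\tilde z$ has bounded derivative along trajectories, and these have bounded speed. So $\tilde z$ is Lipschitz in $(t,x)$, uniformly over $\mathcal C$. It solves (6) with velocity $u$ almost everywhere.

**Step 3: the fixed point.** Compute $H=(H_i)_{i\le N}$ from $(z,c)\in\mathcal C$ by the formula in (9). By (A), Lemma 2 and Step 2, the map $(z,c)\mapsto H\in L^2(0,T)$ is bounded and continuous. Let $\pi$ be the projection of $\mathbb R^N$ onto $\{|c|\le R\}$, and put

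$$\tilde c(t)=\pi\Big(G[\tilde z(t)]^{-1}\Big(G[z^0]c^0+\int_0^tH\Big)\Big).$$

The map $z\mapsto G[z]^{-1}$ is Lipschitz for the uniform norm on bounded sets of nonnegative functions. Hence the functions $\tilde c$ are uniformly $\frac12$-Hölder. Thus $(z,c)\mapsto(\tilde z,\tilde c)$ maps $\mathcal C$ continuously into a compact subset of $\mathcal C$. Schauder's theorem gives a fixed point.

At the fixed point, $z(0)=z^0$ and $c(0)=c^0$. As long as $|c|<R$, the projection is inactive, so (9) holds and Step 1 gives $|c|\le R-1$. By continuity this persists on all of $[0,T]$. ∎

## 5. Weak limits

Let $u_0=m_0/\rho_0$, with $u_0=0$ on the vacuum set. Then $u_0\in L^2(\rho_0\,dx)$, and $\mathcal V$ is dense in this space. Choose $u_n^0\in\mathcal V$ converging to $u_0$ there. Then choose $0\le z_n^0\in C_c^\infty(\Omega)$ with

$$(1+\|u_n^0\|_\infty)\,\|z_n^0-\sqrt{\rho_0}\|_{2\gamma}\to0.$$

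Take $N_n\ge n$ so large that $u_n^0$ is among the first $N_n$ basis fields, and let $c_n^0$ be the corresponding unit coordinate vector. Apply Proposition 3 with $N=N_n$ and $\varepsilon=1/n$, and mark the solution with the index $n$.

Then $m_n(0)\to m_0$ in $L^r$, and the right side of (10) tends to $E_0$. Hence $c_n/n\to0$ uniformly, $|d_n|\le M$, and the following sequences are bounded:

$$z_n\text{ in }L^\infty L^{2\gamma},\qquad z_nu_n,\ \nabla d_n\text{ in }L^\infty L^2,\qquad m_n\text{ in }L^\infty L^r,$$

$$u_n\text{ in }L^2H^1_0,\qquad\Delta d_n\text{ in }L^2(Q),\qquad S_n,\ \Phi(d_n),\ \partial_td_n\text{ in }L^2L^1.$$

Define

$$\mathcal B_n(\varphi)=\iint_Q\big(m_n\cdot\varphi_t+S_n:\nabla\varphi+\Phi(d_n)\cdot\varphi\big).$$

For each $i$, each $\psi\in C_c^\infty(0,T)$ and $n\ge i$, equation (9) gives

$$\mathcal B_n\big(\psi\,w_i[z_n]\big)=-\frac1n\int_0^T\psi'c_{n,i}\,dt\longrightarrow0.\tag{12}$$

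Since $\gamma>3/2$, we have $r>6/5$. Fix $3<q<\infty$ so large that

$$\frac1s:=\frac1r+\frac1q<\frac56.$$

We now extract a diagonal subsequence. Equation (7), with $\beta=\xi$, $\xi^2$ and $b_k$, supplies the equicontinuity needed in (D). For $m_n$ it is supplied by (9) with $w_i\in\mathcal V$, because $c_n/n\to0$ uniformly. So we may assume that $z_n$ generates a Young measure, that $u_n\rightharpoonup u$ in $L^2H^1_0$, and that

$$z_n\to z=\langle\xi\rangle\text{ in }C_wL^{2\gamma},\qquad\rho_n\to\rho=\langle\xi^2\rangle\text{ in }C_wL^\gamma,$$

$$b_k(z_n)\to\langle b_k\rangle\text{ in }C_wL^q,\qquad m_n\to m\text{ in }C_wL^r.$$

We do not yet know that $\rho=z^2$. We may also assume that

$$z_n\operatorname{div}u_n\rightharpoonup D\text{ in }L^r(Q),$$

$$b_k(z_n)\operatorname{div}u_n\rightharpoonup D_k,\qquad b_k^\sharp(z_n)\operatorname{div}u_n\rightharpoonup D_k^\sharp\quad\text{in }L^2(Q).$$

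Lemma 1 gives $m=\rho u$ and $m_n\otimes u_n\rightharpoonup m\otimes u$ in $L^1(Q)$. It also lets us pass to the limit in (7). In $\mathcal D'((0,T)\times\mathbb R^3)$ we obtain (1) and

$$z_t+\operatorname{div}(zu)=\tfrac12D,\qquad\langle b_k\rangle_t+\operatorname{div}(\langle b_k\rangle u)=D_k^\sharp.\tag{13}$$

The initial values are $z(0)=\sqrt{\rho_0}$, $\rho(0)=\rho_0$ and $m(0)=m_0$.

By (D) and Rellich's theorem, we may assume that $d_n\to d$ in $C([0,T];L^2)$. Then $\Delta d_n\rightharpoonup\Delta d$ in $L^2(Q)$, and

$$\iint|\nabla(d_n-d)|^2=-\iint(d_n-d)\cdot\Delta(d_n-d)\to0.$$

Therefore (3) holds in the limit, and $\Phi(d_n)\rightharpoonup\Phi(d)$ in $L^1(Q)$. Only the pressure remains.

## 6. One identity, used twice

For a vector field $v$ and a scalar $b$, put

$$[v,b]=(v\cdot\nabla)Ab-A\operatorname{div}(bv).$$

By (A) and Hölder's inequality,

$$\|[v,b]\|_{r'}\le C\|v\|_{s'}\|b\|_q,\qquad\text{where }s'<6.\tag{14}$$

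Fix $k$, and fix $\phi=\psi\eta$ with $0\le\psi\in C_c^\infty(0,T)$ and $\eta\in\mathcal H$. In this section write

$$\beta_n=b_k(z_n),\qquad g_n=b_k^\sharp(z_n)\operatorname{div}u_n,\qquad V_n=A\beta_n,\qquad p_n=p(z_n).$$

By (7),

$$(\partial_t+u_n\cdot\nabla)V_n=Ag_n+[u_n,\beta_n].$$

For compactly supported $W$ we have

$$\int\nabla u:\nabla W=\int(\operatorname{div}u\operatorname{div}W+\operatorname{curl}u\cdot\operatorname{curl}W).$$

Since $\operatorname{div}V_n=\beta_n$ and $\operatorname{curl}V_n=0$, the product rule gives

$$\mathcal B_n(\phi V_n)=\iint\phi\,(p_n-\mu\operatorname{div}u_n)\beta_n+\iint\phi\,m_n\cdot\big(Ag_n+[u_n,\beta_n]\big)+\iint Y_n\cdot V_n,\tag{15}$$

where

$$Y_n=(\phi_t+u_n\cdot\nabla\phi)m_n+(p_n-\mu\operatorname{div}u_n)\nabla\phi-\mu\operatorname{curl}u_n\times\nabla\phi+\phi\,\Phi(d_n).$$

The sequence $Y_n$ is bounded in $L^1(Q)$. **Because $\eta V_n$ is a basis field, the left side of (15) tends to zero**, by (12).

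**Lemma 4.** *The pressures $p_n$ are uniformly integrable on compact subsets of $Q$.*

*Proof.* By (8), $\sup_t\|\beta_n\|_q\le Ck^{-1/q}$ and $|g_n|\le\beta_n|\operatorname{div}u_n|$. Since $q>3$ and $\frac12+\frac1q-\frac13<\frac1{r'}$, Sobolev's inequality, (A) and (14) give

$$\|V_n\|_{L^\infty(\Omega)}\le C\|\beta_n\|_q,\qquad\|Ag_n+[u_n,\beta_n]\|_{L^{r'}(\Omega)}\le C\|\nabla u_n\|_2\|\beta_n\|_q.$$

So every term on the right of (15), except $\iint\phi p_n\beta_n$, is bounded by $C_\phi k^{-1/q}$, with $C_\phi$ independent of $k$ and $n$. As $\beta_n\ge\frac12$ where $z_n\ge k$, we obtain

$$\limsup_{n\to\infty}\iint_{\{z_n\ge k\}}\phi\,p_n\le C_\phi k^{-1/q}.$$

This holds for every $k$. Every compact subset of $Q$ is covered by finitely many sets $\{\phi>0\}$, and the claim follows. ∎

By (C), $p_n\rightharpoonup\langle p\rangle$ in $L^1_{\rm loc}(Q)$. The energy bound gives $\langle p\rangle\in L^1(Q)$. Define $\mathcal B$ as $\mathcal B_n$ was defined, with $m,u,\langle p\rangle,\Phi(d)$ in place of $m_n,u_n,p_n,\Phi(d_n)$. By (12), $\mathcal B(\psi v)=0$ for $v\in\mathcal V$. By density,

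$$\mathcal B(\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(Q;\mathbb R^3).\tag{16}$$

**Lemma 5 (effective viscous flux).** *The function $h=D-z\operatorname{div}u\in L^1(Q)$ satisfies*

$$\mu h=\big\langle(p(\xi)-p(z))(\xi-z)\big\rangle\qquad\text{a.e. in }Q.\tag{17}$$

*Proof.* Put $\beta=\langle b_k\rangle$, $g=D_k^\sharp$ and $V=A\beta$. By (13) and (A),

$$\partial_t(\phi V)\in L^2L^6,\qquad\nabla(\phi V)\in L^\infty L^q,\qquad\phi V,\ \operatorname{div}(\phi V)\in L^\infty(Q).$$

Insert space-time mollifications of $\phi V$ in (16). The pressure and force terms converge by dominated convergence, and the other terms by Hölder's inequality. Thus $\mathcal B(\phi V)=0$. By (13), the computation leading to (15) applies to the limit as well. So (15) holds with the index $n$ removed, with pressure $\langle p\rangle$, and with left side zero.

We check that the last two integrals in (15) converge to their counterparts.

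*The term with $Y_n$.* We have $Y_n\rightharpoonup Y$ in $L^1(Q)$. Also $V_n\to V$ uniformly on $Q$, since $\beta_n\to\beta$ in $C_wL^q$ and $A:L^q(\Omega)\to C(\overline B)$ is compact.

*The term with $Ag_n$.* We have $\phi Ag_n\rightharpoonup\phi Ag$ in $L^2H^1_0$. Lemma 1 applies to its product with $m_n$.

*The commutator.* By (14), there are $\Gamma_n(t)$, bounded in $L^s(\Omega)$ uniformly in $n$ and $t$, such that

$$\int\phi\,m_n(t)\cdot[v,\beta_n(t)]=\int\Gamma_n(t)\cdot v\qquad\text{for all }v\in L^{s'}(\Omega).$$

Define $\Gamma$ in the same way from $m$ and $\beta$. For $v\in C_c^\infty(\Omega;\mathbb R^3)$, (A) gives

$$[v,b](x)=\sum_j\int\big(v_j(x)-v_j(y)\big)\,\partial_jK(x-y)\,b(y)\,dy.$$

This kernel is $O(|x-y|^{-2})$, hence integrable over $\Omega$. For each $t$, we have $0\le\beta_n(t)\le1$ and $\beta_n(t)\rightharpoonup\beta(t)$. Therefore $[v,\beta_n(t)]\to[v,\beta(t)]$ pointwise and boundedly, and so strongly in $L^{r'}(\Omega)$. Since $m_n(t)\rightharpoonup m(t)$ in $L^r$, it follows that $\Gamma_n(t)\rightharpoonup\Gamma(t)$ in $L^s$. Lemma 1 now gives $\iint\Gamma_n\cdot u_n\to\iint\Gamma\cdot u$.

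Consequently the first integral on the right of (15) also converges to its counterpart. A locally integrable function orthogonal to all our $\phi=\psi\eta$ vanishes. Hence

$$\langle pb_k\rangle-\mu D_k=\big(\langle p\rangle-\mu\operatorname{div}u\big)\langle b_k\rangle\qquad\text{a.e. in }Q.$$

Multiply by $k$ and let $k\to\infty$. By (8) and the bound for $z_n$ in $L^3(Q)$, we have $\|kD_k-D\|_{L^1(Q)}\le Ck^{-1/2}$. Monotone convergence handles the brackets. We obtain

$$\langle p(\xi)\xi\rangle-\mu D=\big(\langle p\rangle-\mu\operatorname{div}u\big)z.$$

Since $\langle\xi\rangle=z$, this is (17). ∎

## 7. Strong convergence of the density

Identity (17) has two consequences:

$$h\ge0,\qquad\iint_Q\big\langle(\xi^2-z^2)^2\big\rangle<\infty.\tag{18}$$

The first holds because $p$ is increasing. For the second, let $y=\max(\xi,z)$. If $y\le1$, then $(\xi^2-z^2)^2\le1$. If $y\ge1$, then $2\gamma-1\ge2$ gives

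$$(\xi^{2\gamma}-z^{2\gamma})(\xi-z)\ge y^{2\gamma-1}(\xi-z)^2\ge\tfrac14(\xi^2-z^2)^2.$$

Thus $\langle(\xi^2-z^2)^2\rangle\le1+4\mu h/a\in L^1(Q)$.

Formally, (13) gives $\frac d{dt}\int z^2=\int zh\ge0$. On the other hand, $z^2\le\rho$ with equality at $t=0$, and $\int\rho$ is constant. This would force $z^2=\rho$. One truncation makes the argument rigorous.

**Lemma 6.** *We have $\nu_{t,x}=\delta_{z(t,x)}$ almost everywhere, and $z_n\to z$ in $L^2(Q)$.*

*Proof.* For $j\ge1$ let $T_j(\xi)=\xi^2-(\xi-j)_+^2$. Then

$$T_j'=2\min(\xi,j),\qquad T_j^\sharp=j(\xi-j)_+,\qquad T_j\uparrow\xi^2.$$

Since $0\le(T_j^\sharp)'\le\xi$ almost everywhere,

$$|T_j^\sharp(\xi)-T_j^\sharp(z)|\le\tfrac12|\xi^2-z^2|.\tag{19}$$

Mollify the first equation in (13) in space. By (B),

$$z^\delta_t+\operatorname{div}(z^\delta u)\longrightarrow\tfrac12D=\tfrac12(z\operatorname{div}u+h)\quad\text{in }L^1((0,T)\times\mathbb R^3).$$

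Multiply by the bounded function $T_j'(z^\delta)$, integrate over $(0,t)\times\mathbb R^3$, and let $\delta\to0$. For every $t$ we obtain

$$\int T_j(z(t))=\int T_j(\sqrt{\rho_0})+\int_0^t\!\!\int\Big(T_j^\sharp(z)\operatorname{div}u+\tfrac12T_j'(z)h\Big).$$

By (7), the approximations satisfy

$$\int T_j(z_n(t))=\int T_j(z_n^0)+\int_0^t\!\!\int T_j^\sharp(z_n)\operatorname{div}u_n.$$

Subtract the first identity from the second, use $T_j'(z)h\ge0$, integrate in $t$, and let $n\to\infty$. The initial terms cancel in the limit. Since $T_j^\sharp(z)\in L^2(Q)$ and $\operatorname{div}u_n\rightharpoonup\operatorname{div}u$ in $L^2(Q)$,

$$\begin{aligned}\iint_Q\big(\langle T_j\rangle-T_j(z)\big)&\le\limsup_{n\to\infty}\iint_Q(T-t)\big(T_j^\sharp(z_n)-T_j^\sharp(z)\big)\operatorname{div}u_n\\&\le C\Big(\iint_Q\big\langle|T_j^\sharp(\xi)-T_j^\sharp(z)|^2\big\rangle\Big)^{1/2},\end{aligned}$$

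with $C$ independent of $j$. In the last step we used Cauchy–Schwarz, expanded the square and applied (C). This is allowed because $T_j^\sharp(z_n)^2\le j^2\rho_n$ is uniformly integrable.

Now let $j\to\infty$. For fixed $\xi$ and $z$, the difference $T_j^\sharp(\xi)-T_j^\sharp(z)$ vanishes once $j\ge\max(\xi,z)$. By (18), (19) and dominated convergence, the right side tends to zero. By monotone convergence in each term, the left side tends to

$$\iint_Q\big(\langle\xi^2\rangle-z^2\big)=\iint_Q\big\langle(\xi-z)^2\big\rangle.$$

Hence $\nu=\delta_z$ and $\rho=z^2$. In particular $\|z_n\|_{L^2(Q)}\to\|z\|_{L^2(Q)}$, so the weak convergence is strong. ∎

## 8. Proof of the theorem

Section 5 established (i), equation (3), and equation (1) on $(0,T)\times\mathbb R^3$.

By Lemma 6, $\langle p\rangle=a\rho^\gamma$. Interior elliptic regularity gives $d\in L^2H^2_{\rm loc}$, so $\Phi(d)$ is the last term of (2). Thus (16) is (2), which proves (ii).

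The renormalized equation in (iii) holds for $(\rho_n,u_n)$ by (7). The functions $b(\rho_n)$ and $\rho_nb'(\rho_n)$ are uniformly bounded and converge in measure, hence in $L^2(Q)$. Since $u_n\rightharpoonup u$ in $L^2H^1_0$, we can pass to the limit. This proves (iii).

For (iv), drop the term $|c_n(t)|^2/(2n)$ from (10), multiply by $0\le\psi\in C_c^\infty(0,T)$, and integrate in time. The sequences $z_nu_n$, $\nabla u_n$, $\nabla d_n$ and $\Delta d_n-f(d_n)$ converge weakly in $L^2(Q)$ to $\sqrt\rho\,u$, $\nabla u$, $\nabla d$ and $\Delta d-f(d)$. Also $\rho_n\rightharpoonup\rho$ in $L^\gamma(Q)$, and $F(d_n)\to F(d)$ in $L^1(Q)$. Weak lower semicontinuity gives (iv) integrated against $\psi$, and hence for almost every $t$.

For (v), choose $d_1\in H^2(\Omega)$ with the trace of $d_0$. Then $d-d_1\in L^2H^1_0$ and $\Delta(d-d_1)\in L^2(Q)$. The $H^2$ estimate for the Dirichlet problem in a $C^2$ domain gives $d\in L^2H^2$. ∎

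## References

1. J. M. Ball, *A version of the fundamental theorem for Young measures*, Lecture Notes in Physics 344, Springer, 1989, 207–215.
2. J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.
3. N. Chaudhuri, P. B. Mucha, M. Pokorný, *Construction of weak solutions to the equations of a compressible viscous model*, arXiv:2409.16933.
4. N. Chaudhuri, P. B. Mucha, E. Zatorska, *A new construction of weak solutions to compressible Navier–Stokes equations*, arXiv:2211.12189.
5. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
6. E. Feireisl, *On compactness of solutions to the compressible isentropic Navier–Stokes equations when the density is not square integrable*, Comment. Math. Univ. Carolin. 42 (2001), 83–98.
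7. E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001), 358–392.
8. G. Hong, H. Peng, C. Zhu, *Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier–Stokes system on tori for $\gamma>4/3$*, arXiv:2611.25843.
9. T. K. Karper, *A convergent FEM-DG method for the compressible Navier–Stokes equations*, Numer. Math. 125 (2013), 441–510.
10. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.
11. X.-G. Liu, J. Qing, *Globally weak solutions to the flow of compressible liquid crystals system*, Discrete Contin. Dyn. Syst. 33 (2013), 757–788.
12. Y. Liu, P. Zhang, *Compactness from fractional momentum bounds and weak solutions of the compressible Navier–Stokes equations*, arXiv:2611.27830.
13. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
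14. D. Wang, C. Yu, *Global weak solution and large-time behavior for the compressible flow of liquid crystals*, Arch. Ration. Mech. Anal. 204 (2012), 881–915; arXiv:1108.4939.
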